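\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}}
\newcommand{\TL}{\overline{\Delta}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Gt}{\Gamma_{\mathrm{top}}}
\newcommand{\Gb}{\Gamma_{\mathrm{btm}}}
\newcommand{\la}{\lessapprox}
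\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[A breakdown criterion for the Euler--plate system]{A Beale--Kato--Majda Breakdown Criterion without Boundary Control Norms for the 3D Euler--Plate System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Luo and Zhou \cite{LZ} extended the Beale--Kato--Majda criterion to the Euler equations with a capillary free surface. Besides the vorticity, their criterion involves several control norms of the moving boundary.

We study the three-dimensional incompressible Euler equations in a periodic channel whose lid is an elastic plate. We prove that no control norms are needed if the plate has rotational inertia or structural damping, however small. A regular solution of arbitrary size can break down at a finite time $T^*$ only if $\int_0^{T^*}\|\omega(t)\|_{L^\infty}\,dt=+\infty$ or the plate touches the bottom. An explicit bound on the energy excludes the second possibility. The slope, curvature and velocity of the plate are bounded as part of the conclusion.

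\noindent\textbf{Keywords.} Breakdown Criterion, Incompressible Euler Equations, Fluid--Structure Interaction, Free-boundary Problem.

\noindent\textbf{2020 Mathematics Subject Classification.} 35Q31, 35R35, 74F10, 76B03.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns an ideal fluid confined between a rigid floor and an elastic plate. Its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{euler}
\p_tu+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\DD_t,
\end{equation}
where
\[
\DD_t=\{(y',y_3):y'\in\T^2,\ 0<y_3<h(t,y')\},\qquad h=b+w,\qquad \T^2=(\R/2\pi\mathbb Z)^2.
\]
Here $b>0$ is the mean depth, and the displacement $w$ of the plate has mean zero. Write $\TP$ and $\TL$ for the gradient and the Laplacian on $\T^2$. The boundary conditions are
\begin{equation}\label{bc}
\begin{cases}
w_t=u\cdot N,\quad N:=(-\TP w,1),&\text{on }\{y_3=h\},\\
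(1-\gamma\TL)w_{tt}-\nu\TL w_t+\TL^2w=p,&\text{on }\{y_3=h\},\\
u_3=0,&\text{on }\{y_3=0\}.
\end{cases}
\end{equation}
The constants $\gamma$ and $\nu$ measure rotational inertia and structural damping. We assume throughout that
\begin{equation}\label{param}
\gamma\ge0,\qquad\nu\ge0,\qquad\gamma+\nu>0.
\end{equation}
The case $\gamma=0<\nu$ is the damped model of Kukavica--Tuffaha \cite{KT}. The case $\nu=0<\gamma$ conserves energy.

\subsection{Fixing the Fluid Domain}
Let $\Omega=\T^2\times(0,1)$, with boundary components $\Gt=\{x_3=1\}$ and $\Gb=\{x_3=0\}$. As long as $h>0$, the map $\Phi(t,x)=(x',x_3h(t,x'))$ sends $\Omega$ onto $\DD_t$. Put $v=u\circ\Phi$, $q=p\circ\Phi$, $g=w_t$, $\omega=\nabla\times u$, and
\begin{equation}\label{defs}
\begin{gathered}
\bu=(\p\Phi)^Tv,\qquad \varpi=\curl\bu=h(\p\Phi)^{-1}(\omega\circ\Phi),\\
A=h(\p\Phi)^{-1}(\p\Phi)^{-T},\qquad \beta=h^{-1}(A\bu-x_3g\,e_3).
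\end{gathered}
\end{equation}
The material derivative becomes $\p_t+\beta\cdot\p$, and $(\p_t+\beta\cdot\p)\Phi=v$. Define $(L_\beta\bu)_i=\beta_j\p_j\bu_i+\bu_j\p_i\beta_j$ and $J=1-\gamma\TL$. Differentiating $\bu_i=v\cdot\p_i\Phi$ along $\p_t+\beta\cdot\p$ shows that \eqref{euler}--\eqref{bc} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\p_t\bu+L_\beta\bu=\p(\tfrac12|v|^2-q),\qquad \dv(A\bu)=0,&\text{in }\Omega,\\
A\bu\cdot e_3=g,\qquad Jw_{tt}-\nu\TL w_t+\TL^2w=q,&\text{on }\Gt,\\
A\bu\cdot e_3=0,&\text{on }\Gb.
\end{cases}
\end{equation}
The field $\beta$ is tangent to $\p\Omega$, and the curl of the first equation is
\begin{equation}\label{vort}
\p_t\varpi+\beta\cdot\p\varpi=\varpi\cdot\p\beta-\varpi\dv\beta.
\end{equation}

\begin{nota}[Derivatives and Norms]
We write $\nabla$ for derivatives in $y$, and $\p$, $\dv$, $\curl$ for derivatives in $x$. Double bars denote norms on $\Omega$, or on $\DD_t$ for $u$ and $\omega$. Single bars with a subscript denote norms on $\T^2$. Thus $\|\cdot\|_s$ and $|\cdot|_s$ are $H^s$-norms, and $\|\cdot\|_\infty$ and $|\cdot|_\infty$ are $L^\infty$-norms. We fix $\alpha=1/8$, and set $\kappa=1$ if $\gamma>0$ and $\kappa=2$ if $\gamma=0$.
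\end{nota}

\subsection{Main Results}
Fix an integer $k\ge4$ and let $\mathbf H^k=H^k(\Omega)\times H^{k+\kappa}(\T^2)\times H^k(\T^2)$. We call $(v_0,w_0,w_1)\in\mathbf H^k$ \emph{admissible} if $w_0$ has mean zero, $b+w_0>0$, and the divergence and kinematic conditions in \eqref{sys} hold. The following local theory is proved in Appendix \ref{app-lwp}.

\begin{proposition}\label{prop-lwp}
For admissible data, \eqref{sys} has a unique solution with
\[
(v,w,w_t)\in C([0,T_0];\mathbf H^k),\qquad \p_tv,\ \p q\in C([0,T_0];H^{k-2}(\Omega)),\qquad h>0.
\]
The time $T_0>0$ depends on the data only through an upper bound for their $\mathbf H^k$-norm and a positive lower bound for $b+w_0$.
\end{proposition}

Let $[0,T^*)$ be the maximal interval of existence in this class. Testing \eqref{euler} with $u$ and the plate equation with $g$ shows that the energy
\begin{equation}\label{energy}
E(t)=\tfrac12\big(\|u\|_0^2+|g|_0^2+\gamma|\TP g|_0^2+|\TL w|_0^2\big)
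\end{equation}
satisfies $E'=-\nu|\TP g|_0^2\le0$. So $w$ is bounded in $H^2$ and Lipschitz in time with values in $L^2$. By interpolation, $h$ is uniformly continuous on $[0,T^*)\times\T^2$.

Our first theorem is the counterpart, for the plate, of the criterion in \cite{LZ}.

\begin{theorem}\label{thm-weak}
Assume \eqref{param}. If $T^*<+\infty$, then one or more of the following occurs:
\begin{itemize}
\item[a.] $\sup_{t<T^*}\K(t)=+\infty$, where $\K(t):=|w(t)|_{C^{2,\alpha}}+|w_t(t)|_{C^{1,\alpha}}$;
\item[b.] $\displaystyle\int_0^{T^*}\|\omega(t)\|_\infty\,dt=+\infty$;
\item[c.] $\lim_{t\nearrow T^*}\min_{\T^2}h(t,\cdot)=0$.
\end{itemize}
\end{theorem}

The main result is that the first alternative can be removed.

\begin{theorem}\label{thm-strong}
Assume \eqref{param}. If $T^*<+\infty$, then (b) or (c) occurs. If in addition $E(0)\le3b^2$, then (b) occurs.
\end{theorem}

\begin{remark}
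There is no smallness assumption in the first statement and no Rayleigh--Taylor sign condition. Since (b) and (c) do not involve $k$, neither does $T^*$. In particular, smooth data give solutions that are smooth on all of $[0,T^*)$.
\end{remark}

\begin{remark}
The plate with $\gamma=\nu=0$, which is the primary model of \cite{KT}, is not covered, and our constants are not uniform as $(\gamma,\nu)\to(0,0)$. We also do not construct solutions for which (b) or (c) occurs.
\end{remark}

\begin{corollary}\label{cor}
Assume \eqref{param}. Suppose that the initial vorticity vanishes, or that the data are independent of $y_2$. Then $T^*=+\infty$ unless the plate touches the bottom. In particular, $T^*=+\infty$ if $E(0)\le3b^2$.
\end{corollary}

\subsection{History and Background}
Beale--Kato--Majda \cite{BKM} proved that a smooth Euler flow in $\R^3$ persists as long as $\int\|\omega\|_\infty\,dt$ is finite. Ferrari \cite{Fer} proved the same in a fixed bounded domain. The recent preprint \cite{ABC} reports finite-time singularities from smooth data on $\T^3$, so a condition on the vorticity should not be expected to be removable in three dimensions.

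For free surfaces, the criteria in the literature contain further quantities. Without surface tension, those of Wang--Zhang--Zhao--Zheng \cite{WZZZ}, Ginsberg \cite{Gin} and Ifrim--Pineau--Tataru--Taylor \cite{IPTT} involve the regularity of the surface, the Taylor sign, and the velocity gradient in the fluid or on the surface. With surface tension, Luo--Zhou \cite{LZ} obtained a criterion whose only interior quantity is $\int\|\omega\|_\infty\,dt$. For a surface $y_3=\eta$, it requires control of
\[
|\eta|_{C^3}+|\eta_t|_{C^3}+|\eta_{tt}|_{1.5}
\]
and of the horizontal velocity on the surface, and it allows turning as a further alternative. Hao--Luo--Yang \cite{HLY} classified the breakdown mechanisms without a graph assumption, again using norms of the curvature and of the normal velocity.

The system \eqref{euler}--\eqref{bc} with $\gamma=0$ was introduced by Kukavica--Tuffaha \cite{KT}, who proved local well-posedness for an initially flat plate; see also \cite{AyKT}. The large-data results that we know of are two-dimensional. For irrotational flow under an undamped beam, Alazard--Kukavica--Tuffaha \cite{AKT} constructed global weak solutions, and Alazard--Shao--Yang \cite{ASY} proved global well-posedness on the line. Wang--Yang \cite{WY} studied the surface system for a structurally damped beam on the line. For a viscous fluid in three dimensions, Breit--Mensah--Schwarzacher--Su \cite{BMSS} proved regularity under a Serrin-type condition together with a bound on the slope of the structure.

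\subsection{What is New?}
To our knowledge, Theorem \ref{thm-strong} is the first vorticity criterion for the Euler--plate system. It also appears to be the first breakdown criterion for three-dimensional Euler flow with a freely deforming boundary that contains no norm of that boundary. When $E(0)\le3b^2$, it is exactly the criterion of \cite{BKM,Fer}.

We take from \cite{LZ} the splitting of the velocity into a field tangent to the boundary and a harmonic gradient. The first part obeys a logarithmic estimate, and the second is controlled by the normal velocity of the boundary. Combined with higher-order estimates that are linear in the top norm, this gives Theorem \ref{thm-weak}.

The new step is to bound $\K(t)$. The energy controls $w$ in $H^2(\T^2)$, which does not control the slope, so elliptic estimates with unspecified dependence on the domain are of no use at first. We replace them with two localized integral identities, whose constants are polynomial in the slope, at a length scale chosen according to $\|\omega(t)\|_\infty$. Rellich's identity was used in this context, in global form, in \cite{AKT}. The momentum variable of Section \ref{ss-pressure} is adapted from \cite{ASY}.

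\subsection{Organization}
Section \ref{sec-aux} contains the auxiliary estimates and an outline of the argument. Theorems \ref{thm-weak} and \ref{thm-strong} are proved in Sections \ref{sec-weak} and \ref{sec-strong}. Section \ref{sec-rem} proves Corollary \ref{cor} and adds gravity and surface tension. The appendices contain the local theory, the classical inequalities that we use, and the div-curl estimates.

\subsection{A List of Notations}
\begin{itemize}
\item $U=(V,B)=v|_{\Gt}$, where $V=(v_1,v_2)$, and $V^\perp=(-V_2,V_1)$.
\item $\theta=(\bu_1,\bu_2)|_{\Gt}=V+B\,\TP w$.
\item $\Lambda(t)=1+\|\omega(t)\|_\infty$.
\item $X^s=H^{s+\kappa}(\T^2)\times H^s(\T^2)$, restricted to functions of mean zero.
\item $C^s_*$ is the H\"older--Zygmund space.
\item In Sections \ref{sec-weak} and \ref{sec-strong}, $C$ and the constants implicit in $\lesssim$ may depend on $\gamma,\nu,b,k,T^*$, the initial data, and the numbers $M,c_0$ in the hypotheses. They do not depend on $t<T^*$.
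\end{itemize}

\section{Some Auxiliary Results and an Overview of Our Strategy}\label{sec-aux}
\subsection{The Pressure on the Plate}\label{ss-pressure}
On $\Gt$ we have $\beta=(V,0)$. The horizontal components of the first equation in \eqref{sys} therefore give
\begin{equation}\label{G1}
\p_t\theta+G+\TP q=0,\qquad G_i:=V_j\p_j\theta_i+\theta_j\p_iV_j-U\cdot\p_iU.
\end{equation}
Since $\p_1\theta_2-\p_2\theta_1=\omega\cdot N$, we also have
\begin{equation}\label{G2}
G=\TP Q+(\omega\cdot N)V^\perp,\qquad Q:=V\cdot\theta-\tfrac12|U|^2.
\end{equation}
Let $\RR f=\TL^{-1}(\TP\cdot f)$, an operator of order $-1$ whose values have mean zero. Put
\[
\psi=\RR\theta,\qquad F=-\RR G,\qquad \pi=g+J^{-1}\psi.
\]
By the plate equation, $q$ has mean zero on $\Gt$. Hence \eqref{G1} gives $q=-\p_t\psi+F$ there, and $W=(w,\pi)$ solves
\begin{equation}\label{plate}
\begin{gathered}
\p_tW=\LL W+\big(-J^{-1}\psi,\ J^{-1}F-\nu J^{-2}\TL\psi\big),\\
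\LL(w,\pi):=\big(\pi,\ J^{-1}(\nu\TL\pi-\TL^2w)\big).
\end{gathered}
\end{equation}

\subsection{The Linear Plate Equation}
\begin{lemma}\label{lem-lin}
Let $W$ solve \eqref{plate}, where $\psi$ and $F$ are given functions of mean zero, and let $t$ range over a bounded interval.
\begin{itemize}
\item[(1)] For every $s\in\R$,
\[
\|W(t)\|_{X^s}\lesssim\|W(0)\|_{X^s}+\int_0^t(t-\tau)^{-7/8}\big(|\psi|_{s+1/4}+|F|_{s-7/4}\big)\,d\tau.
\]
\item[(2)] If $\gamma>0$, then
\[
\|W(t)\|_{X^s}\lesssim\|W(0)\|_{X^s}+\int_0^t\big(|\psi|_{s-1}+|F|_{s-2}\big)\,d\tau.
\]
For $s=2$, the right side also bounds $\|w\|_{L^2(0,t;C^{2,\alpha})}$.
\item[(3)] If $\gamma=0$, there is $c>0$ such that, whenever $F=F_1+F_2$ with $F_1,F_2$ of mean zero,
\begin{multline*}
\|W(t)\|_{X^1}\lesssim\|W(0)\|_{X^1}\\
+\int_0^t\Big((t-\tau)^{-7/8}|\psi|_{5/4}+(t-\tau)^{-1/2}\big|e^{c(t-\tau)\TL}F_1\big|_0+|F_2|_1\Big)\,d\tau.
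\end{multline*}
Moreover,
\[
|w(t)|_{C^{2,\alpha}}+|\pi(t)|_{C^{1,\alpha}}\lesssim\|W(0)\|_{X^3}+\sup_{[0,t]}\big(|\psi|_{C^{1,1/4}}+|F|_{1/2}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma>0$, and let $\LL_0(w,\pi)=(\pi,\gamma^{-1}\TL w)$ be the generator of the wave group. The multipliers
\[
\frac{|n|^2}{\gamma}-\frac{|n|^4}{1+\gamma|n|^2}=\frac{|n|^2}{\gamma(1+\gamma|n|^2)}\qquad\text{and}\qquad\frac{\nu|n|^2}{1+\gamma|n|^2}
\]
are bounded, so $\LL-\LL_0$ is bounded on $X^s$. The source in \eqref{plate} is bounded in $X^s$ by $C(|\psi|_{s-1}+|F|_{s-2})$. Duhamel's formula gives the first part of (2), which implies (1). For the second part, write Duhamel's formula for $\LL_0$, apply the Strichartz estimate \eqref{strich} to two derivatives of each free wave, and use Minkowski's inequality.

Let $\gamma=0$. In the variables $(|n|^2\hat w(n),\hat\pi(n))$, the semigroup $e^{t\LL}$ is the multiplier
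\[
\exp(t|n|^2\mathsf M),\qquad\mathsf M=\begin{pmatrix}0&1\\-1&-\nu\end{pmatrix}.
\]
Both eigenvalues of $\mathsf M$ have negative real part. Hence $|\exp(\tau\mathsf M)|\le Ce^{-2c\tau}$ for some $c>0$, and $\xi\mapsto\exp(|\xi|^2\mathsf M)$ is a Schwartz function. So $e^{t\LL}$ gains $2a$ derivatives at the cost of a factor $Ct^{-a}$, both in the scale $X^s$ and in the scale $C_*^{s+2}\times C_*^s$.

The source is now $(-\psi,F-\nu\TL\psi)$. Taking $a=7/8$ gives (1). The first estimate in (3) follows in the same way, because
\[
\|e^{t\LL}(0,F_1)\|_{X^1}\lesssim\big|e^{2ct\TL}F_1\big|_1\lesssim t^{-1/2}\big|e^{ct\TL}F_1\big|_0.
\]
For the second estimate, we use $H^{1/2}(\T^2)\subset C_*^{-1/2}$ to bound the source in $C_*^{5/4}\times C_*^{-3/4}$. Taking $a=15/16$ bounds $W$ in $C_*^{25/8}\times C_*^{9/8}$.
\end{proof}

\subsection{The Hodge-type Div-Curl Estimates}
The next lemma is proved in Appendix \ref{app-hodge}. Its second part is a version of the argument in \cite[Section 4]{LZ}, which rests on \cite{Fer}.

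\begin{lemma}\label{lem-hodge}
Let $(v,w,g)\in\mathbf H^k$ be admissible, with $h\ge c_0>0$. The constants below depend only on $b,c_0,k,M$.
\begin{itemize}
\item[(1)] If $|w|_{W^{2,8}}\le M$, then
\[
\|\bu\|_{W^{1,4}}\lesssim\|\varpi\|_{L^4}+\|\bu\|_0+|g|_{C^1}.
\]
\item[(2)] If $|w|_{C^{2,\alpha}}+|g|_{C^{1,\alpha}}+\|\bu\|_0\le M$, then
\[
\|\bu\|_{C^{1,\alpha}}\lesssim1+\|\varpi\|_{C^\alpha},\qquad\|\bu\|_{C^1}\lesssim(1+\|\varpi\|_\infty)\log(e+\|\varpi\|_{C^\alpha}).
\]
\item[(3)] If $|w|_{C^2}+\|\bu\|_{C^1}\le M$, then
\[
\|\bu\|_k\lesssim1+\|\varpi\|_{k-1}+|g|_k+|w|_{k+1}.
\]
\end{itemize}
\end{lemma}

\subsection{An Overview of Our Strategy}
Theorem \ref{thm-weak} follows from Lemma \ref{lem-hodge} and the smoothing in Lemma \ref{lem-lin}. For Theorem \ref{thm-strong}, the following heuristic shows where the difficulty lies. An eddy of unit energy and diameter $r$ exerts a pressure of order $r^{-3}$. If it persisted, it would change the slope of the plate by an amount of order one at scale $r$. Estimates that are uniform in time are therefore critical. However, the eddy has vorticity of order $r^{-5/2}$. If $\int\Lambda\,dt<\infty$, it lasts only for a time $O(r^{5/2})$. This is shorter than the response time of the plate, which is $r^2$ when $\gamma=0$ and $r$ when $\gamma>0$.

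\smallskip\noindent\textbf{Step 1: The velocity on the plate.}
Two localized identities bound the quadratic term $Q$ in terms of $\Lambda$. Their constants are polynomial in the slope.

\smallskip\noindent\textbf{Step 2: The slope.}
Let $Z$ be the supremum of $|w|_3+|g|_1$. By the energy bound, any power of the slope is bounded by an arbitrarily small power of $Z$. We bound $Z$ by a power of $Z$ less than one, using parabolic smoothing when $\gamma=0$ and a Strichartz estimate when $\gamma>0$.

\smallskip\noindent\textbf{Step 3: The control norms.}
Once $Z$ is bounded, elliptic estimates hold uniformly. We propagate $\|\omega\|_{L^4}$ and deduce the bound for $\K$.

\section{Proof of Theorem \ref{thm-weak}}\label{sec-weak}
Suppose that $T^*<+\infty$ and that none of (a), (b), (c) occurs. By Proposition \ref{prop-lwp}, the following theorem allows us to continue the solution past $T^*$, which is a contradiction.

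\begin{theorem}\label{thm-weak-mid}
Suppose that $T^*<+\infty$, and that for some $M,c_0>0$,
\[
\sup_{t<T^*}\K(t)\le M,\qquad\int_0^{T^*}\Lambda\,dt\le M,\qquad h\ge c_0\ \text{ on }[0,T^*)\times\T^2.
\]
Then $\NN(t):=1+\|\bu\|_k+|w|_{k+\kappa}+|g|_k$ is bounded on $[0,T^*)$.
\end{theorem}

\subsection{Control of the Lipschitz Norm}
Let $y(t)=e+\|\varpi(t)\|_{C^\alpha}$. We have $\|\varpi\|_\infty\lesssim\Lambda$, and $\|\bu\|_0\lesssim1$ by the energy bound. Lemma \ref{lem-hodge}(2) and the definition of $\beta$ give
\[
\|\beta\|_{C^1}\lesssim\Lambda\log y,\qquad\|\beta\|_{C^{1,\alpha}}\lesssim y.
\]
Applying \eqref{trH} to \eqref{vort}, we obtain
\[
y(t)\le y(0)+C\int_0^t\Lambda\,y\log y\,d\tau.
\]
Thus $\log y(t)\le e^{CM}\log y(0)$, and
\begin{equation}\label{lip}
\|\bu\|_{C^1}+\|v\|_{C^1}+\|\beta\|_{C^1}\lesssim1\qquad\text{on }[0,T^*).
\end{equation}

\subsection{Control of the Higher Norms}
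By \eqref{lip} and \eqref{moser}, $\|v\|_k+\|\beta\|_k\lesssim\NN$. The estimate \eqref{trS} applied to \eqref{vort} gives
\begin{equation}\label{hi1}
\|\varpi(t)\|_{k-1}\lesssim1+\int_0^t\NN\,d\tau.
\end{equation}
The trace theorem gives $|\psi|_{k+1/2}\lesssim\NN$. By \eqref{G1} and \eqref{moser},
\[
|F|_{k-1}\lesssim|G|_{k-2}\lesssim|U|_{k-1}+|\theta|_{k-1}\lesssim\NN.
\]
Lemma \ref{lem-lin}(1) with $s=k$ then yields
\begin{equation}\label{hi2}
|w(t)|_{k+\kappa}+|\pi(t)|_k\lesssim1+\int_0^t(t-\tau)^{-7/8}\NN\,d\tau.
\end{equation}
Finally, for every $\epsilon>0$,
\[
|g|_k\le|\pi|_k+|\psi|_k\le|\pi|_k+C\|\bu\|_{k-1/2}\le|\pi|_k+\epsilon\|\bu\|_k+C_\epsilon.
\]
We combine this with \eqref{hi1}, \eqref{hi2} and Lemma \ref{lem-hodge}(3), and take $\epsilon$ small. The result is
\[
\NN(t)\lesssim1+\int_0^t(t-\tau)^{-7/8}\NN\,d\tau.
\]
Gr\"onwall's inequality for integrable kernels proves Theorem \ref{thm-weak-mid}. \qed

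\section{Proof of Theorem \ref{thm-strong}}\label{sec-strong}
We first check the statement about the energy. Since $w$ has mean zero and $\sum_{n\in\mathbb Z^2\setminus\{0\}}|n|^{-4}<6.1$, the Cauchy--Schwarz inequality gives
\[
|w|_\infty^2\le\frac{6.1}{4\pi^2}|\TL w|_0^2\le0.31\,E(0).
\]
So (c) is impossible if $E(0)\le3b^2$. In view of Theorem \ref{thm-weak}, it remains to prove the following.

\begin{theorem}\label{thm-strong-mid}
Suppose that $T^*<+\infty$, and that for some $M,c_0>0$,
\[
\int_0^{T^*}\Lambda\,dt\le M,\qquad h\ge c_0\ \text{ on }[0,T^*)\times\T^2.
\]
Then $\K(t)$ is bounded on $[0,T^*)$.
\end{theorem}

Fix $T<T^*$ and set
\[
Z=1+\sup_{[0,T]}\big(|w|_3+|g|_1\big),\qquad\ell=1+\sup_{[0,T]}|\TP w|_\infty.
\]
We write $a\la a'$ if $a\le C\ell^Ca'$, with $C$ independent of $T$. The energy bounds $|w|_2$, so interpolation gives
\begin{equation}\label{slope}
\ell\le C_\epsilon Z^\epsilon\quad\text{for every }\epsilon>0,\qquad|\TP^2w|_{L^4}\lesssim Z^{1/2}.
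\end{equation}
Let $Y=\|\omega\|_0$ and $D=(1+\|u\|_0^2+\|\nabla u\|_0^2)^{1/2}$. We use two trace inequalities:
\begin{equation}\label{trace}
|U|_0^2\lesssim D,\qquad\big|f|_{y_3=h}\big|_{L^4}\lesssim\big|f|_{y_3=h}\big|_{1/2}\la\|f\|_{H^1(\DD_t)}.
\end{equation}
The first follows by integrating $\p_{y_3}|u|^2$ along vertical lines and using $\|u\|_0\lesssim1$. The second is the trace theorem on $\Omega$ applied to $f\circ\Phi$. We also note the pointwise bounds $|\theta|\le\ell|U|$ and $|Q|\lesssim\ell|U|^2$.

\subsection{Two Key Lemmas}
We work at a fixed time $t\le T$. Let $r=2\pi/n$, where $n\ge10$ is an integer such that $r<c_0$. Divide $\T^2$ into $n^2$ squares $B_j$ of side $r$, and let $2B_j$ be the concentric square of side $2r$.

Choose smooth functions $0\le\zeta_j\le1$, equal to one on $B_j$ and supported in $2B_j$, with $|\TP\zeta_j|\lesssim r^{-1}$. Fix a smooth $0\le\zeta\le1$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$, and define
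\[
\chi_j(y)=\zeta_j(y')\,\zeta\big((h(y')-y_3)/r\big).
\]
Then $\chi_j$ vanishes near the bottom, $|\nabla\chi_j|\lesssim\ell/r$, and its support in $\DD_t$ has volume at most $4r^3$. Put
\[
e_j=\int_{\operatorname{supp}\chi_j}|u|^2\,dy,\qquad\mu_j=\int_{B_j}|U|^2\,dy',\qquad\mu=\Big(\sum_j\mu_j^2\Big)^{1/2}.
\]
The supports have bounded overlap, so $\sum_je_j\lesssim1$.

\begin{lemma}\label{lem-rellich}
We have
\begin{equation}\label{mu}
\mu\la r^{-1}+\Lambda r^{3/2}.
\end{equation}
Consequently, for every $s>0$,
\begin{equation}\label{heatQ}
\big|e^{s\TL}Q\big|_0\la s^{-1/2}\Lambda^{2/5}+\Lambda^{4/5}.
\end{equation}
\end{lemma}

\begin{proof}
The field $\Xi=u_3u-\frac12|u|^2e_3$ satisfies $\nabla\cdot\Xi=(\omega\times u)_3$. On the plate, $\Xi\cdot N=gB-\frac12|U|^2$. The divergence theorem gives
\[
\int_{\T^2}\zeta_j\big(gB-\tfrac12|U|^2\big)\,dy'=\int_{\DD_t}\big(\chi_j(\omega\times u)_3+\nabla\chi_j\cdot\Xi\big)\,dy.
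\]
Since $|gB|\le g^2+\frac14|U|^2$, it follows that
\[
\mu_j\lesssim\int_{2B_j}g^2\,dy'+\Lambda r^{3/2}e_j^{1/2}+\ell r^{-1}e_j.
\]
Square, sum over $j$, and use $|g|_0^2+\sum_je_j\lesssim1$. This proves \eqref{mu}.

Let $\Theta$ be the kernel of $e^{2s\TL}$, a periodized Gaussian. Then
\[
\big|e^{s\TL}Q\big|_0^2=\iint\Theta(y'-z')Q(y')Q(z')\,dy'dz'\lesssim\ell^2\sum_{i,j}\Theta_{ij}\mu_i\mu_j,
\]
where $\Theta_{ij}=\sup\{\Theta(y'-z'):y'\in B_i,\ z'\in B_j\}$. This matrix is symmetric, and its row sums are bounded by
\[
Cs^{-1}\sum_{m\in\mathbb Z^2}\exp\Big(-\frac{r^2(|m|-\sqrt2)_+^2}{8s}\Big)\lesssim s^{-1}+r^{-2}.
\]
Schur's test gives $|e^{s\TL}Q|_0\la(s^{-1/2}+r^{-1})\mu$. Choose $r$ comparable to $\Lambda^{-2/5}$. Then $\mu\la\Lambda^{2/5}$ by \eqref{mu}, and \eqref{heatQ} follows.
\end{proof}

\begin{lemma}\label{lem-H1}
We have
\begin{equation}\label{DY}
D\le2Y+C\ell^CZ
\end{equation}
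and
\begin{equation}\label{QL2}
|Q|_0\la\Lambda+\Lambda^{1/4}|g|_1+\Lambda^{1/2}|\TP^2w|_\infty.
\end{equation}
\end{lemma}

It is essential that the coefficient of $Y$ in \eqref{DY} does not depend on $\ell$.

\begin{proof}
Since $\nabla\cdot u=0$, we have $|\nabla u|^2=|\omega|^2+\nabla\cdot(u\cdot\nabla u)$. On the bottom, $(u\cdot\nabla u)_3=0$. On the plate,
\[
u\cdot\nabla u=V\cdot\TP U+g\,\p_{y_3}u,\qquad\p_{y_3}u\cdot N=-\TP\cdot V,
\]
where the second identity follows from $\nabla\cdot u=0$. As $U\cdot N=g$, we get
\[
(u\cdot\nabla u)\cdot N=V\cdot\TP g-g\,\TP\cdot V+\TP^2w(V,V).
\]
Hence, for a Lipschitz function $\chi$ with trace $\chi_0$ on the plate,
\begin{equation}\label{ident}
\begin{aligned}
\int_{\DD_t}\chi^2|\nabla u|^2={}&\int_{\DD_t}\chi^2|\omega|^2-2\int_{\DD_t}\chi\nabla\chi\cdot(u\cdot\nabla u)\\
&+\int_{\T^2}\Big(\chi_0^2\big(2V\cdot\TP g+\TP^2w(V,V)\big)+g\,V\cdot\TP\chi_0^2\Big).
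\end{aligned}
\end{equation}

First take $\chi=1$. By \eqref{slope} and \eqref{trace},
\begin{align*}
D^2&\le C+Y^2+2|V|_0|g|_1+|\TP^2w|_{L^4}|V|_0|V|_{L^4}\\
&\le C+Y^2+CD^{1/2}Z+C\ell^CD^{3/2}Z^{1/2}.
\end{align*}
Young's inequality gives \eqref{DY}.

Next take $\chi=\chi_j$, and put $\tilde\mu_j=\int_{2B_j}|U|^2$. We have $(\sum_j\tilde\mu_j^2)^{1/2}\lesssim\mu$. Absorbing the second term on the right of \eqref{ident}, we find
\begin{align*}
\|\nabla(\chi_ju)\|_0^2\lesssim{}&r^3\Lambda^2+\ell^2r^{-2}e_j+|\TP^2w|_\infty\tilde\mu_j\\
&+\tilde\mu_j^{1/2}\big(|\TP g|_{L^2(2B_j)}+r^{-1}|g|_{L^2(2B_j)}\big).
\end{align*}
Since $\chi_ju$ vanishes near the bottom, \eqref{trace} and Poincar\'e's inequality in $y_3$ give $|U|_{L^4(B_j)}^2\la\|\nabla(\chi_ju)\|_0^2$. Square and sum over the $O(r^{-2})$ indices to obtain
\[
|U|_{L^4}^2\la r^2\Lambda^2+r^{-2}+|\TP^2w|_\infty\mu+\mu^{1/2}\big(|g|_1+r^{-1}\big).
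\]
Choose $r$ comparable to $\Lambda^{-1/2}$. Then $\mu\la\Lambda^{1/2}$ by \eqref{mu}, and \eqref{QL2} follows.
\end{proof}

\subsection{Control of the Velocity by $Z$}
The equation $(\p_t+u\cdot\nabla)\omega=\omega\cdot\nabla u$ gives, for $m=2,4$,
\begin{equation}\label{Lm}
\|\omega(t)\|_{L^m}\le\|\omega(0)\|_{L^m}+\int_0^t\|\omega\|_\infty\|\nabla u\|_{L^m}\,d\tau.
\end{equation}
For $m=2$, we insert \eqref{DY} and apply Gr\"onwall's inequality. This gives $Y\le e^{2M}(Y(0)+CM\ell^CZ)$ on $[0,T]$. Therefore
\begin{equation}\label{DZ}
D\la Z,\qquad|U|_0+|\theta|_0\la Z^{1/2},\qquad|U|_{1/2}+|\theta|_{1/2}\la Z.
\end{equation}
For the last bound on $\theta$ we used \eqref{mult} with $f=\TP w$, and the embedding $H^{1/2}\subset L^4$.

By \eqref{G2}, $F=F_1+F_2$, where $-F_1$ is $Q$ minus its mean and $F_2=-\RR((\omega\cdot N)V^\perp)$. From \eqref{DZ} and interpolation,
\begin{equation}\label{sources}
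|\psi|_1\la Z^{1/2},\qquad|\psi|_{5/4}\la Z^{3/4},\qquad|F_2|_1\la\Lambda Z^{1/2},\qquad|Q|_0\la Z^2.
\end{equation}

\subsection{Control of $Z$ when $\gamma=0$}
We use Lemma \ref{lem-lin}(3), the identity $g=\pi-\psi$, and \eqref{sources}. They give
\[
Z\la Z^{3/4}+\sup_{t\le T}I(t),\qquad I(t):=\int_0^ts^{-1/2}\big|e^{cs\TL}Q(t-s)\big|_0\,ds.
\]
Let $0<s_0\le1$. For $s<s_0$ we use $|Q|_0\la Z^2$, and for $s>s_0$ we use \eqref{heatQ}. By H\"older's inequality and $\int\Lambda\,dt\le M$,
\begin{align*}
I(t)&\la s_0^{1/2}Z^2+\int_{s_0<s<t}\big(s^{-1}\Lambda(t-s)^{2/5}+s^{-1/2}\Lambda(t-s)^{4/5}\big)\,ds\\
&\lesssim s_0^{1/2}Z^2+\|s^{-1}\|_{L^{5/3}(s_0,\infty)}+\|s^{-1/2}\|_{L^5(s_0,\infty)}\\
&\lesssim s_0^{1/2}Z^2+s_0^{-2/5}.
\end{align*}
The choice $s_0=Z^{-20/9}$ yields $Z\le C\ell^CZ^{8/9}$. Since $Z$ is finite, \eqref{slope} implies $Z\le C$, with $C$ independent of $T$.

\subsection{Control of $Z$ when $\gamma>0$}
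Now the energy bounds $|g|_1$. Let
\[
S=Z^{1/2}+\int_0^T|Q|_0\,dt.
\]
Lemma \ref{lem-lin}(2) with $s=2$ and \eqref{sources} give
\begin{equation}\label{ZS}
Z+\|w\|_{L^2(0,T;C^{2,\alpha})}\la S.
\end{equation}
On $\T^2$ we have $|f|_\infty\lesssim|f|_0^{1/9}|f|_{C^{1/8}}^{8/9}$. Apply this to $f=\TP^2w$, whose $L^2$-norm is bounded by the energy. We obtain
\[
\|\TP^2w\|_{L^2(0,T;L^\infty)}\la S^{8/9}.
\]
Now integrate \eqref{QL2} in time and use the Cauchy--Schwarz inequality:
\[
\int_0^T|Q|_0\,dt\la M+M^{1/2}S^{8/9}.
\]
Also $Z^{1/2}\la S^{1/2}$ by \eqref{ZS}. Hence $S\la S^{8/9}$, so $S\la1$ and $Z\le C\ell^C$. By \eqref{slope}, we again have $Z\le C$, with $C$ independent of $T$.

\subsection{Proof of Theorem \ref{thm-strong-mid}}
In both cases we have shown, using also \eqref{DZ}, that
\begin{equation}\label{stage1}
|w|_3+|g|_1+|U|_{1/2}+|\theta|_{1/2}\lesssim1\qquad\text{on }[0,T^*).
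\end{equation}
In particular, $w$ is bounded in $W^{2,8}$. So the $W^{1,4}$-norms of $u$, $v$ and $\bu$ are uniformly equivalent, as are the $L^4$-norms of $\omega$ and $\varpi$. Put
\[
R(t)=1+\sup_{[0,t]}\|\bu\|_{W^{1,4}}.
\]
By the trace theorem, $U$ and $\theta$ are bounded by $CR$ in $W^{3/4,4}(\T^2)$. This space embeds in $C^{1/4}$, and $|D|^{1/2}$ maps it to $L^4$.

By \eqref{G1}, $G$ is a sum of terms $f_1\p_if_2$, where $f_1$ and $f_2$ are components of $U$ or $\theta$. By \eqref{mult} and duality, $|f_1\p_if_2|_{-1/2}\lesssim R\,|f_2|_{1/2}$. With \eqref{stage1}, this gives
\[
|F|_{1/2}+|\psi|_{C^{1,1/4}}+|\psi|_{3/2}\lesssim R.
\]
If $\gamma=0$, we apply the second estimate of Lemma \ref{lem-lin}(3). If $\gamma>0$, we apply Lemma \ref{lem-lin}(2) with $s=5/2$, and the embedding $H^{7/2}\times H^{5/2}\subset C^{2,\alpha}\times C^{1,\alpha}$. Since $g=\pi-J^{-1}\psi$, in both cases
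\begin{equation}\label{KR}
\K(t)\lesssim R(t).
\end{equation}

Consequently $|g|_{C^1}\le\epsilon R+C_\epsilon$ for every $\epsilon>0$, by interpolation with $|g|_0\lesssim1$. For small $\epsilon$, Lemma \ref{lem-hodge}(1) and \eqref{Lm} with $m=4$ give
\[
R(t)\lesssim1+\sup_{[0,t]}\|\omega\|_{L^4}\lesssim1+\int_0^t\Lambda R\,d\tau.
\]
Thus $R$ is bounded on $[0,T^*)$, and so is $\K$ by \eqref{KR}. This proves Theorem \ref{thm-strong-mid}, and with it Theorem \ref{thm-strong}. \qed

\section{Remarks on Global Regularity and on Additional Forces}\label{sec-rem}
\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $T^*<+\infty$ and that (c) fails. We show that $\omega$ is bounded, which contradicts Theorem \ref{thm-strong}. If the initial vorticity vanishes, then $\omega\equiv0$ by \eqref{vort}.

If the data are independent of $y_2$, then so is the solution, by uniqueness. The field $\tilde u=(u_1,0,u_3)$, with the same $w$ and $p$, is also a solution. Its vorticity is $\omega_2e_2$, and $\omega_2$ is constant along trajectories. By Theorem \ref{thm-strong}, $\tilde u$ extends past $T^*$, so $\nabla\tilde u$ is bounded on $[0,T^*)$. The component $u_2$ is transported by $\tilde u$, so $\nabla u_2$ is bounded as well.
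\end{proof}

\begin{remark}
All the results remain valid if gravity and surface tension are included. This amounts to adding $\mathsf gw+\sigma\mathcal H$ to the left side of the plate equation, where $\mathsf g,\sigma\ge0$ and $\mathcal H=-\TP\cdot(\TP w/|N|)$. The energy acquires the nonnegative term $\int(\frac12\mathsf gw^2+\sigma(|N|-1))\,dy'$, and $F$ acquires the term $F_3=-\mathsf gw-\sigma\mathcal H$. We have $|F_3|_0\lesssim|w|_2\lesssim1$, so $F_3$ contributes only a constant to the estimates for $Z$. After \eqref{stage1}, $|F_3|_1\lesssim|w|_3+|\TP^2w|_{L^4}^2\lesssim1$. In Section \ref{sec-weak}, $|F_3|_{k-1}\lesssim\NN$. Finally, $w\mapsto F_3$ is Lipschitz on bounded sets from $H^{j+1}$ to $H^{j-1}$ for $j\ge3$, which is what Appendix \ref{app-lwp} requires.
\end{remark}

\appendix
\section{The Local Existence Theorem}\label{app-lwp}
We prove Proposition \ref{prop-lwp} using the impulse formulation of the Euler equations \cite{Ose}. For $j\in\{k-1,k\}$, let $\mathcal Y^j$ be the space of pairs $(W,\bm)$ with norm
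\[
\|W\|_{X^j}+\|\bm\|_{j-1}+\|\curl\bm\|_{j-1}.
\]
Let $c_0=\min(b+w_0)$. We consider only pairs with $h\ge c_0/2$.

\smallskip\noindent\textbf{Step 1: Recovering the velocity.}
Given $(W,\bm)$, we look for a field $\bu$ that differs from $\bm$ by a gradient and satisfies
\begin{equation}\label{robin}
\dv(A\bu)=0,\qquad A\bu\cdot e_3=0\ \text{ on }\Gb,\qquad A\bu\cdot e_3=\pi-J^{-1}\RR\theta\ \text{ on }\Gt.
\end{equation}
Write $\bu=\ba+\p\phi$, where $\ba\in H^j$ is the field associated with $\bm$ in Appendix \ref{app-hodge}. Then \eqref{robin} is the problem \eqref{conormal} with
\[
\delta=1,\qquad f=A\ba,\qquad f_0=\pi-J^{-1}\RR(\ba_1,\ba_2).
\]
By \eqref{ellS}, there is a unique solution $\bu\in H^j$. The difference of two potentials solves the same type of problem, with $f=A^{(1)}(\ba^{(1)}-\ba^{(2)})+(A^{(1)}-A^{(2)})\bu^{(2)}$. Hence $(W,\bm)\mapsto\bu$ is Lipschitz on bounded sets from $\mathcal Y^j$ to $H^j$.

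Define $\psi=\RR\theta$ and $g=\pi-J^{-1}\psi$. Define $v,\beta,F$ by \eqref{defs} and \eqref{G1}. Since $j\ge3$, the map
\[
(W,\bm)\mapsto(\beta,\psi,F)\in H^j(\Omega)\times H^{j+1/2}(\T^2)\times H^{j-1/2}(\T^2)
\]
is also Lipschitz on bounded sets. By \eqref{robin}, $\beta$ is tangent to $\p\Omega$.

\smallskip\noindent\textbf{Step 2: The contraction.}
Given $(W,\bm)$ on $[0,T_0]$, let $\widetilde W$ solve \eqref{plate} with the sources from Step 1, and let
\[
\p_t\widetilde\bm+L_\beta\widetilde\bm=0.
\]
The initial values are $(w_0,w_1+J^{-1}\psi_0)$ and $\bu_0$, where $\psi_0$ and $\bu_0$ are computed from the data. The field $\curl\widetilde\bm$ solves \eqref{vort}.

Consider the set of pairs in $C([0,T_0];\mathcal Y^{k-1})$ that are bounded by $K$ in $\mathcal Y^k$ and satisfy $h\ge c_0/2$. It is closed. Let $K$ be a large multiple of one plus the norm of the initial pair. By Lemma \ref{lem-lin}(1) and \eqref{trS}, the map $(W,\bm)\mapsto(\widetilde W,\widetilde\bm)$ preserves this set when $T_0$ is small. Here the lower bound on the height is preserved because $|\p_t\widetilde w|_\infty\le C(K)$.

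For two inputs, the differences of the fields $\widetilde\bm$ and of their curls solve transport equations whose sources are bounded in $H^{k-2}$ by $C(K)\|\beta^{(1)}-\beta^{(2)}\|_{k-1}$. By \eqref{trS}, Lemma \ref{lem-lin}(1) and Step 1 with $j=k-1$, the map has Lipschitz constant at most $C(K)T_0^{1/8}$ in $C([0,T_0];\mathcal Y^{k-1})$. So it has a unique fixed point when $T_0$ is small. The fixed point is continuous in $\mathcal Y^k$, by Duhamel's formula and the linear transport theory.

\smallskip\noindent\textbf{Step 3: Identification.}
At the fixed point, the first component of \eqref{plate} says that $w_t=g$. The equations give $\p_t\pi\in H^{k-2}$, $\p_t\ba\in H^{k-1}$ and $\p_tA\in H^{k-1}$, continuously in time. Taking difference quotients in \eqref{robin} and using \eqref{ellS}, we obtain $\p_t\bu\in C([0,T_0];H^{k-2})$.

Write $\bu=\bm+\p\phi$. Then $(\p_t+L_\beta)\bu=\p(\p_t\phi+\beta\cdot\p\phi)$. So the first equation of \eqref{sys} holds for some $q$, which we normalize to have mean zero on $\Gt$. As in Section \ref{ss-pressure}, $q=-\p_t\psi+F$ on $\Gt$. The second component of \eqref{plate} is then the plate equation. The initial conditions hold because $\bu_0$ solves \eqref{robin} at $t=0$.

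Conversely, given a solution of \eqref{sys}, define $\bm$ by $(\p_t+L_\beta)\bm=0$ and $\bm(0)=\bu_0$. Then $\bu-\bm=\p\phi$, where $\p_t\phi+\beta\cdot\p\phi=\frac12|v|^2-q$ and $\phi(0)=0$. So $(W,\bm)$ is a fixed point, and uniqueness follows. \qed

\section{Calculus}
We collect the classical estimates used above. The Moser and Kato--Ponce inequalities \cite{Tay} give, on $\Omega$ or $\T^2$,
\begin{equation}\label{moser}
\|\p^af_1\,\p^cf_2\|_0\lesssim\|f_1\|_\infty\|f_2\|_j+\|f_2\|_\infty\|f_1\|_j,\qquad|a|+|c|\le j,
\end{equation}
together with the corresponding bound for smooth functions of $f_1$. On $\T^2$ they give
\begin{equation}\label{mult}
|f\phi|_{1/2}\lesssim\big(|f|_\infty+\big||D|^{1/2}f\big|_{L^4}\big)|\phi|_{1/2},\qquad|D|:=(-\TL)^{1/2}.
\end{equation}

Let $\beta\in L^\infty_tH^{j+1}(\Omega)$, $j\ge2$, be tangent to $\p\Omega$, and let $*$ be a bilinear product with constant coefficients. For data in $H^j$ and $\Sigma\in L^1_tH^j$, the equation $\p_tf+\beta\cdot\p f=\p\beta*f+\Sigma$ has a unique solution in $C_tH^j$. The energy method and \eqref{moser} give
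\begin{equation}\label{trS}
\|f(t)\|_j\le\|f(0)\|_j+C\int_0^t\big(\|\beta\|_{C^1}\|f\|_j+\|\beta\|_{j+1}\|f\|_\infty+\|\Sigma\|_j\big)\,d\tau.
\end{equation}
When $\Sigma=0$, integration along pairs of characteristics gives
\begin{equation}\label{trH}
\|f(t)\|_{C^\alpha}\le\|f(0)\|_{C^\alpha}+C\int_0^t\big(\|\beta\|_{C^1}\|f\|_{C^\alpha}+\|\beta\|_{C^{1,\alpha}}\|f\|_\infty\big)\,d\tau.
\end{equation}

Finally, if $\gamma f_{tt}=\TL f$ on $\T^2$, then on bounded time intervals
\begin{equation}\label{strich}
\|f\|_{L^2_tC^{1/8}}\lesssim|f(0)|_1+|f_t(0)|_0.
\end{equation}
Indeed, a free wave on $\R^2$ with frequency $\lambda$ satisfies the Strichartz estimate \cite{KeT}
\[
\|f\|_{L^5_tL^\infty}\lesssim\lambda^{4/5}\big(\|f(0)\|_{L^2}+\lambda^{-1}\|f_t(0)\|_{L^2}\big).
\]
The dyadic pieces can be summed because $\frac45+\frac18<1$. Finite speed of propagation transfers the result to $\T^2$.

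\section{The Hodge-type Elliptic Estimates}\label{app-hodge}
\noindent\textbf{A potential for the vorticity.}
Let $\bm$ be a field on $\Omega$. For $-\frac12<x_3<0$, define
\[
\bm(x)=\sum_{l=1}^{k+2}c_l\,\big(\bm_1,\bm_2,-\bm_3/l\big)(x',-x_3/l),\qquad\sum_lc_l(-1/l)^i=1\quad(0\le i\le k+1).
\]
Extend $\bm$ across $x_3=1$ in the same way. Each term is the pullback of a one-form, so the curl of the extension is a similar higher-order reflection of $\curl\bm$.

Multiply the extension by a cutoff in $x_3$ that equals one on $[0,1]$. We regard the result $\bm^\sharp$ as a field on $\T^3$, and set
\[
\ba=\operatorname{mean}(\bm^\sharp)+\curl(-\Delta)^{-1}\curl\bm^\sharp.
\]
Then $\ba$ is linear in $\bm$, and $\bm-\ba$ is a gradient on $\Omega$. Moreover, $\curl\bm^\sharp$ is bounded by the pair $(\curl\bm,\bm)$ in $L^4$, $L^\infty$, $C^\alpha$ and $H^i$ for $i\le k$. Hence $\ba$ is bounded in $W^{1,4}$, $C^{1,\alpha}$ and $H^{i+1}$ by that pair in $L^4$, $C^\alpha$ and $H^i$, respectively.

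\smallskip\noindent\textbf{The conormal problem.}
For $\delta\in\{0,1\}$ and $f_0$ of mean zero, consider
\begin{equation}\label{conormal}
\begin{cases}
\dv(A\p\phi+f)=0&\text{in }\Omega,\\
(A\p\phi+f)\cdot e_3+\delta J^{-1}\RR\TP\phi=f_0&\text{on }\Gt,\\
(A\p\phi+f)\cdot e_3=0&\text{on }\Gb.
\end{cases}
\end{equation}
The operator $J^{-1}\RR\TP$ is a nonnegative Fourier multiplier on $\T^2$, and it annihilates constants. By the Lax--Milgram theorem, there is a solution in $H^1$, unique up to a constant.

We take tangential difference quotients in the energy estimate, and recover normal derivatives from the equation. For $j\ge3$ and $0\le i\le j$, this gives
\begin{equation}\label{ellS}
\|\p\phi\|_i\le C(\|A\|_j)\big(\|f\|_i+|f_0|_{i-1/2}\big).
\end{equation}
If the commutators are estimated by \eqref{moser}, the same argument gives
\begin{equation}\label{ellT}
\|\p\phi\|_k\le C(\|A\|_{C^1})\big(\|f\|_k+|f_0|_{k-1/2}+\|A\|_k\|\p\phi\|_\infty\big).
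\end{equation}
For $\delta=0$, we also use the classical $L^p$ and Schauder estimates \cite{ADN,Lie}:
\begin{align}
\|\p\phi\|_{W^{1,4}}&\le C(\|A\|_{W^{1,8}})\big(\|f\|_{W^{1,4}}+|f_0|_{W^{3/4,4}}\big),\label{ellP}\\
\|\p\phi\|_{C^s}&\le C(\|A\|_{C^s})\big(\|f\|_{C^s}+|f_0|_{C^s}\big),\qquad s=1\pm\alpha.\label{ellH}
\end{align}
All these constants also depend on the ellipticity of $A$. The regularity $A\in W^{1,8}$ suffices in \eqref{ellP}. Indeed, $A$ is then H\"older continuous, and after freezing coefficients the term $\|\p A\|_{L^8}\|\p\phi\|_{L^8}$ is of lower order.

\begin{proof}[Proof of Lemma \ref{lem-hodge}]
Let $\ba$ be the field associated with $\bm=\bu$. Let $\mathbb P\ba=\ba+\p\phi$, where $\phi$ solves \eqref{conormal} with $\delta=0$, $f=A\ba$ and $f_0=0$. Let $\xi$ solve \eqref{conormal} with $\delta=0$, $f=0$ and $f_0=g$. By uniqueness,
\begin{equation}\label{split}
\bu=\mathbb P\ba+\p\xi.
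\end{equation}
In Eulerian variables this is the splitting of \cite{LZ}. The first term is tangent to the boundary, and the second is a harmonic gradient with normal flux $g$.

By \eqref{ellP},
\[
\|\bu\|_{W^{1,4}}\lesssim\|\varpi\|_{L^4}+\|\bu\|_{L^4}+|g|_{C^1}.
\]
Interpolating $\|\bu\|_{L^4}$ between $W^{1,4}$ and $L^2$ proves (1).

Under the hypotheses of (2), part (1) and Morrey's inequality give $\|\bu\|_{C^\alpha}\lesssim1+\|\varpi\|_\infty$. Put $y_0=1+\|\varpi\|_\infty$ and $y=e+\|\varpi\|_{C^\alpha}$. By \eqref{ellH}, $\|\p\xi\|_{C^{1,\alpha}}\less\mathrel{}\!\!\!\sim1$, and $\mathbb P$ is bounded on $C^{1\pm\alpha}$. This proves the first estimate in (2).

For the second, let $\ba=\sum_{i\ge0}\ba_i$ be the Littlewood--Paley decomposition on $\T^3$. Then
\[
\|\ba_i\|_{C^{1\pm\alpha}}\lesssim2^{\pm i\alpha}\epsilon_i,\qquad\epsilon_i:=\min(y_0,2^{-i\alpha}y).
\]
By interpolation between H\"older spaces,
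\[
\|\mathbb P\ba_i\|_{C^1}\lesssim\|\math{}\mathbb P\ba_i\|_{C^{1-\alpha}}^{1/2}\|\mathbb P\ba_i\|_{C^{1+\alpha}}^{1/2}\lesssim\epsilon_i.
\]
Since $\sum_i\epsilon_i\lesssim y_0\log y$, the second estimate in (2) follows from \eqref{split}.

Under the hypotheses of (3), $\|A\|_{C^1}$, $\|\ba\|_\infty$ and $\|\bu-\ba\|_\infty$ are bounded, and $\|A\|_k\lesssim1+|w|_{k+1}$. Apply \eqref{ellT} to the gradient $\bu-\ba$, with $f=A\ba$ and $f_0=g$. With \eqref{moser}, this gives
\[
\|\bu\|_k\lesssim1+\|\varpi\|_{k-1}+\|\bu\|_{k-1}+|g|_k+|w|_{k+1}.
\]
The term $\|\bu\|_{k-1}$ is absorbed by interpolation.
\end{proof}

\end{document}
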